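\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{propn}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thrm]{Remark}
\numberwithin{equation}{section}

\title[An energy proof of large data local well-posedness]{An energy proof of large data local well-posedness for a class of KdV-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Harrop-Griffiths' theorem that
\[
(\partial_t+\partial_x^3)u=F(u,u_x,u_{xx})
\]
is locally well-posed in \(H^s(\R)\) for \(s>\frac92\), with a Lipschitz solution map, when the polynomial \(F\) vanishes to second order and does not contain \(uu_{xx}\). The proof rests on one weighted energy inequality for systems. Lipschitz dependence needs no further estimate, because a solution and a difference quotient together solve a system of the same kind. Our lifespan is \(\exp(-C\|u_0\|_{H^s}^d)\), where \(d\geq1\) is the degree of \(\partial F/\partial u_{xx}\). The original statement has exponent \(1\) in place of \(d\), and we show by an example that this correction is necessary.
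\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq:pde}
\left\{\begin{array}{l}(\partial_t+\partial_x^3)u=F(u,u_x,u_{xx}),\vspace{0.15cm}\\ u(0)=u_0,\end{array}\right.
\end{equation}
for a real or complex valued function on the line. Throughout, \(F\) is a polynomial with constant coefficients, all of whose terms have degree at least two.

The difficulty lies in the dependence of \(F\) on \(u_{xx}\). Under the linear flow \((\partial_t+\partial_x^3)w=a(x)w_{xx}\), a high frequency wave packet that crosses an interval \(I\) has its amplitude multiplied by about \(\exp(-\frac13\re\int_Ia)\). One therefore needs to control the primitive of \(a\), which is a condition of Mizohata type \cite{Mz}. No Sobolev norm of \(u\) controls the primitive of \(u\), and Pilod \cite{P} showed that for \(F=uu_{xx}\) the solution map is not \(C^2\) in any \(H^s\). General polynomials were treated in weighted spaces by Kenig-Ponce-Vega \cite{KPV}, with extensions to systems by Kenig-Staffilani \cite{KS} and Akhunov \cite{A}, and in a translation invariant subspace of \(H^s\) by Harrop-Griffiths \cite{HG1}.

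In \cite{HG2} Harrop-Griffiths identified \(uu_{xx}\) as the only obstruction to working in \(H^s\) itself. His argument uses local energy spaces and their atomic preduals, bilinear and trilinear estimates, rescaling and a paradifferential parametrix. Hirayama-Kinoshita-Okamoto \cite{HKO} later treated real quadratic nonlinearities at lower regularity, using a gauge transformation with Strichartz, smoothing and maximal function estimates. Chen-Chen-Wang \cite{CCW} treat certain cubic nonlinearities for rough data that are small in \(L^2\). The work closest in method to ours is that of Akhunov-Ambrose-Wright \cite{AAW}. They use energy estimates and a Bona-Smith argument \cite{BS} to solve real scalar fully nonlinear equations in \(H^7\), with continuous dependence on the data.

We show that the energy method gives the whole range \(s>\frac92\) of \cite[Theorem 1.1]{HG2}, including complex valued solutions and Lipschitz dependence. Put
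\[
d=\max\{1,\ \deg(\partial F/\partial u_{xx})\}.
\]

\begin{thrm}\label{thrm:main}
Assume that the monomial \(uu_{xx}\) does not occur in \(F\), and let \(s>\frac92\). There is a constant \(C=C(s,F)\) such that, for every \(R>0\), the problem \eqref{eq:pde} is well-posed for data with \(\|u_0\|_{H^s}\leq R\) on the interval \([0,T]\), where \(T=e^{-CR^d}\).
\end{thrm}

Here well-posedness means that there is a solution in \(C([0,T],H^s)\), that it is the only one in that space, and that \(u_0\mapsto u\) is Lipschitz from the ball of radius \(R\) in \(H^s\) to \(C([0,T],H^s)\).

The lifespan stated in \cite[Theorem 1.1]{HG2} is \(e^{-C\|u_0\|_{H^s}}\) for every \(F\) as above. (We refer throughout to the 2013 arXiv version.) Theorem \ref{thrm:main} gives exactly this when \(d=1\). For \(d\geq2\) we do not prove that formula, because it is false in general.

\begin{thrm}\label{thrm:sharp}
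Let \(s>\frac92\), let \(d\geq1\) be an integer, and take
\begin{equation}\label{eq:Fd}
F=3d\,u^{d-1}u_xu_{xx}+\bigl(d(d-1)u^{d-2}-d^2u^{2d-2}\bigr)u_x^3.
\end{equation}
There are \(c>0\) and real data \(u_0\in C_c^\infty\) of arbitrarily large \(H^s\) norm for which \eqref{eq:pde} has no real solution in \(C([0,T],H^s)\) when \(T=\exp(-c\|u_0\|_{H^s}^d)\).
\end{thrm}

\begin{rk}\label{rk:systems}
We prove Theorem \ref{thrm:main} also for \(\R^n\)-valued systems with no monomials \(u^iu^j_{xx}\), with \(d\) replaced by \(\max\{d,2\}\). With this exponent, \(F\) may therefore involve complex conjugates, provided that \(\overline uu_{xx}\), \(u\overline u_{xx}\) and \(\overline u\,\overline u_{xx}\) are excluded along with \(uu_{xx}\).
\end{rk}

Working with systems is what shortens the proof. If \(u\) and \(v\) are solutions and \(\eps=\|v(0)-u(0)\|_{H^s}\), then the pair
\[
\bigl(u,\ \eps^{-1}(v-u)\bigr)
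\]
solves a system with no monomials \(u^iu^j_{xx}\), whose coefficients and data stay bounded as \(\eps\to0\). An \(H^s\) bound for this system is the Lipschitz estimate for \eqref{eq:pde}. Comparing a solution with its translates then gives continuity in time. So it is enough to construct bounded solutions of systems and to show that they are unique, and both follow from one \(L^2\) inequality with an explicit matrix weight.

The ingredients of that inequality are known. The use of an increasing weight goes back to Kato \cite{K}, and weights or gauges adapted to the coefficients appear in \cite{CKS,HO,KPV,KS}. Weights built from \(\int_{-\infty}^x|u|^2\) are familiar from derivative Schr\"odinger equations; see Chihara \cite{Ch}, who follows a method of Doi. As in \cite{AAW}, we split the second order coefficient into a derivative and a quadratic part, add a fourth order viscosity, and bootstrap a low and a high norm together. Treating a difference quotient as an unknown is a classical device for ordinary differential equations. What we add is a weight that works for all systems in the class at regularity \(s>\frac92\), the observation that this replaces all \(H^s\) difference estimates, and the sharp lifespan.

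Section \ref{sect:spaces} fixes notation and differentiates the equation. Section \ref{sect:lin} proves the weighted inequality, and Section \ref{sect:reg} applies it to a regularised problem. Theorems \ref{thrm:main} and \ref{thrm:sharp} are proved in Sections \ref{sect:pf} and \ref{sect:sharp}. No result from the papers cited above is used.

\begin{rk}
A remark in \cite{HG2} lists thresholds below \(\frac92\) for particular nonlinearities. We do not address these.
\end{rk}

\section{Notation and estimates}\label{sect:spaces}

\subsection{Definitions}

Fix \(s>\frac92\). We write \(L=\partial_t+\partial_x^3\) and \(D=|\partial_x|\), and use \(\langle\cdot,\cdot\rangle\) for the real \(L^2\) inner product. Matrices carry the Hilbert-Schmidt norm. Until Section \ref{sect:sharp}, \(u\) takes values in \(\R^n\), and
\[
U=(u,u_x,u_{xx}),\qquad W=(u,u_x,u_{xx},u_{xxx}).
\]

A polynomial \(F\colon\R^{3n}\to\R^n\) is \emph{admissible} if all its terms have degree at least two and it contains no monomial \(u^iu^j_{xx}\). The linear part of the matrix \(A=\partial F/\partial u_{xx}\) then involves only \(u_x\) and \(u_{xx}\). Hence
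\begin{equation}\label{eq:split}
A(U)=\partial_x\bigl(M(u,u_x)\bigr)+Q(U),
\end{equation}
where \(M\) is linear and all terms of \(Q\) have degree at least two.

We say that a square matrix polynomial \(A\) has \emph{type \(d\)} if it has the form \eqref{eq:split}, its degree is at most \(d\), and, when \(d=1\), the matrix \(M+M^T\) is a scalar function times the identity. An admissible \(F\) has type \(d\) if \(\partial F/\partial u_{xx}\) does. Any \(A\) of the form \eqref{eq:split} has type \(\max\{2,\deg A\}\). After identifying \(\C\) with \(\R^2\), the nonlinearity in Theorem \ref{thrm:main} is admissible and has type \(d\), since there \(M\) is multiplication by a real or complex number.

The letter \(C\) and implicit constants may change from line to line. Unless we say otherwise, they depend only on \(s\), \(d\), the dimensions, and \emph{upper bounds} for the degrees and coefficients of the polynomials involved. This uniformity is used in Proposition \ref{propn:lip}.

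We work under the hypothesis
\begin{equation}\label{eq:boot}
\|u\|_{H^3}\leq2R,\qquad\|u\|_{H^s}\leq N,\qquad\text{where }R\geq1,\ N\geq e^{R^d}.
\end{equation}
Constants do not depend on \(R\) or \(N\), and factors \(C\) or \(e^{CR^d}\) can be absorbed into \(N^C\). For \(\sigma>\frac12\) the space \(H^\sigma\) is an algebra embedded in \(L^\infty\), so \eqref{eq:boot} implies
\begin{equation}\label{est:sob}
|U|\lesssim R,\qquad|W|+|W_x|\lesssim N,\qquad\|F(U)\|_{H^{s-2}}\leq N^C.
\end{equation}
We will also use the chain rule
\begin{equation}\label{eq:chain}
L\bigl(\Gamma(Z)\bigr)=\Gamma'(Z)LZ+3\Gamma''(Z)(Z_x,Z_{xx})+\Gamma'''(Z)(Z_x,Z_x,Z_x).
\end{equation}
Finally, \(\rho_\delta\) denotes a non-negative mollifier in \(x\), supported in \([-\delta,\delta]\).

\subsection{Commutator estimates}

We need two elementary bounds of Kato-Ponce type \cite{KP}.

\begin{lem}\label{lem:com}
If \(r>\frac32\) and \(a,z\in H^\infty\), then
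\begin{align*}
\|D^r(az_x)-aD^rz_x\|_{L^2}&\lesssim\|a\|_{H^r}\|z\|_{H^r},\\
\|D^r(az_{xx})-aD^rz_{xx}-ra_xD^rz_x\|_{L^2}&\lesssim\|a\|_{H^{r+1}}\|z\|_{H^r}.
\end{align*}
\end{lem}

\begin{proof}
Let \(\xi\) and \(\eta\) be the frequencies of \(a\) and \(z\). Up to constant factors, the two bilinear expressions have symbols
\[
m_1=\eta\bigl(|\xi+\eta|^r-|\eta|^r\bigr),\qquad m_2=\eta m_1-r\xi\eta|\eta|^r.
\]
Use Taylor's formula when \(|\xi|\leq\frac12|\eta|\), and bound each term separately otherwise. This gives
\[
|m_j|\lesssim|\xi|^{j-1}\bigl(|\xi||\eta|^r+|\xi|^r|\eta|\bigr),\qquad j=1,2.
\]
Both bounds now follow from Young's inequality and \(\|\xi\hat g\|_{L^1}\lesssim\|g\|_{H^r}\).
\end{proof}

\begin{cor}\label{cor:diff}
Let \(F\) be admissible and \(A=\partial F/\partial u_{xx}\). There is a matrix polynomial \(B(W)\) with \(B(0)=0\) such that, if \(u\in H^\infty\) satisfies \eqref{eq:boot} and \(w=D^{s-3}u_{xxx}\), then
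\[
D^{s-3}\partial_x^3\bigl(F(U)\bigr)=A(U)w_{xx}+B(W)w_x+f,\qquad\|f\|_{L^2}\leq N^C.
\]
\end{cor}

\begin{proof}
Put \(r=s-3>\frac32\) and \(z=u_{xxx}\). Then
\begin{align*}
\partial_x^3\bigl(F(U)\bigr)&=F'(U)U_{xxx}+3F''(U)(U_x,U_{xx})+F'''(U)(U_x,U_x,U_x)\\
&=A(U)z_{xx}+B_1(W)z_x+B_0(W),
\end{align*}
where \(A\), \(B_1\) and \(B_0\) are polynomials without constant term. By the algebra property,
\[
\|A(U)\|_{H^{r+1}}+\|B_1(W)\|_{H^r}+\|B_0(W)\|_{H^r}\leq N^C.
\]
Apply Lemma \ref{lem:com} and take \(B=B_1+rA'(U)U_x\).
\end{proof}

\section{Linear estimates}\label{sect:lin}

In this section \(u\) only supplies the coefficients. It need not solve an equation, and it need not have the same number of components as \(w\).

\begin{propn}\label{propn:lin}
Let \(A(U)\) and \(B(W)\) be square matrix polynomials, with \(A\) of type \(d\) and \(B(0)=0\). Let \(u\in C^1([0,T],H^\infty)\) satisfy \eqref{eq:boot} at each time. Then there is a symmetric matrix \(G(t,x)\) with
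\begin{equation}\label{est:G}
e^{-CR^d}I\leq G\leq e^{CR^d}I,\qquad|G_x|+|G_{xx}|\leq N^C,
\end{equation}
such that the following holds. If \(w\in C([0,T],H^3)\cap C^1([0,T],L^2)\) and
\[
Lw=A(U)w_{xx}+B(W)w_x+f,
\]
then
\begin{equation}\label{est:energy}
\frac d{dt}\langle Gw,w\rangle\leq N^C\bigl(1+\|Lu\|_{H^{s-2}}\bigr)\|w\|_{L^2}^2+2\langle Gw,f\rangle.
\end{equation}
\end{propn}

\begin{proof}
For a symmetric weight \(G\) with bounded derivatives, integration by parts gives
\begin{align*}
-2\langle Gw,w_{xxx}\rangle&=\langle G_{xxx}w,w\rangle-3\langle G_xw_x,w_x\rangle,\\
2\langle Gw,Aw_{xx}\rangle&=-\langle(GA+A^TG)w_x,w_x\rangle-2\langle(GA)_xw_x,w\rangle.
\end{align*}
Therefore
\begin{equation}\label{eq:identity}
\begin{aligned}
\frac d{dt}\langle Gw,w\rangle={}&-\langle(3G_x+GA+A^TG)w_x,w_x\rangle+\langle(LG)w,w\rangle\\
&+2\langle(GB-(GA)_x)w_x,w\rangle+2\langle Gw,f\rangle.
\end{aligned}
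\end{equation}
We choose \(G\) so that the first term on the right absorbs the third.

\smallskip
\textbf{Step 1. The weight.} With \(M\) as in \eqref{eq:split}, set
\[
S=-\tfrac13(M+M^T),\qquad
P=\begin{cases}e^S&\text{if }d=1,\\ I+(1+|S|^2)^{-1}S&\text{if }d\geq2.\end{cases}
\]
If \(d=1\), then \(Q=0\) and \(S\) is a scalar of size \(O(R)\), so \(3P_x+PA+A^TP=0\). If \(d\geq2\), then
\[
\tfrac12I\leq P\leq\tfrac32I,\qquad|P-I|\leq|S|,\qquad|P_x-S_x|\lesssim|S||S_x|.
\]
Since \(3S_x+M_x+M_x^T=0\), the matrix \(3P_x+PA+A^TP\) equals
\[
3(P_x-S_x)+(P-I)M_x+M_x^T(P-I)+PQ+Q^TP,
\]
which is \(O(R^{d-2}|U|^2)\) by \eqref{est:sob}. In both cases, then,
\[
3P_x+PA+A^TP\geq-K|W|^2P,\qquad\text{where }K=CR^{d-2}
\]
for a suitable \(C\geq1\). Define
\[
G=e^\phi P,\qquad\phi(t,x)=K\int_{-\infty}^x|W(t,y)|^2\,dy.
\]
As \(0\leq\phi\leq K\|u\|_{H^3}^2\lesssim R^d\), the first part of \eqref{est:G} holds. Moreover
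\begin{equation}\label{est:pos}
3G_x+GA+A^TG\geq2K|W|^2G\geq N^{-C}|W|^2I.
\end{equation}

\smallskip
\textbf{Step 2. Derivatives of the weight.} Write \(G=\Gamma(Z)\) with \(Z=(\phi,S)\). The first three derivatives of \(\Gamma\) are bounded by \(e^{CR^d}\) on the range of \(Z\), and \(|Z_x|+|Z_{xx}|\leq N^C\) by \eqref{est:sob}. This proves the second part of \eqref{est:G}.

Put \(g=Lu\), so that \(LW=(g,g_x,g_{xx},g_{xxx})\) and \(|LS|\lesssim|g|+|g_x|\). We integrate the identity \(L|W|^2=2W\cdot LW+3\partial_x|W_x|^2\) and move one derivative off \(g_{xxx}\), obtaining
\begin{align*}
K^{-1}L\phi={}&3|W_x|^2+2u_{xxx}\cdot g_{xx}\\
&+2\int_{-\infty}^x\bigl(u\cdot g+u_x\cdot g_x+(u_{xx}-u_{xxxx})\cdot g_{xx}\bigr)\,dy.
\end{align*}
Since \(s-2>\frac52\), the \(L^2\) and \(L^\infty\) norms of \(g\), \(g_x\) and \(g_{xx}\) are \(O(\|g\|_{H^{s-2}})\). Hence \(|LZ|\leq N^C(1+\|g\|_{H^{s-2}})\), and \eqref{eq:chain} gives
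\begin{equation}\label{est:LG}
|LG|\leq N^C\bigl(1+\|Lu\|_{H^{s-2}}\bigr).
\end{equation}

\smallskip
\textbf{Step 3. The first order term.} The matrices \(A\), \(A_x\) and \(B\) are polynomials in \(W\) without constant term. By \eqref{est:sob} and \eqref{est:G} we therefore have \(|GB-(GA)_x|\leq N^C|W|\). In view of \eqref{est:pos}, the first and third terms on the right of \eqref{eq:identity} sum to at most
\[
\int\bigl(N^C|W||w_x||w|-N^{-C}|W|^2|w_x|^2\bigr)\,dx\leq N^{3C}\|w\|_{L^2}^2.
\]
Together with \eqref{est:LG}, this proves \eqref{est:energy}.
\end{proof}

\section{Regularisation}\label{sect:reg}

For \(0<\nu\leq1\) and \(u_0\in H^\infty\), consider
\begin{equation}\label{eq:reg}
Lu+\nu\partial_x^4u=F(U),\qquad u(0)=u_0.
\end{equation}
For \(0<t\leq1\) and \(j\geq0\), the linear propagator maps \(H^\sigma\) to \(H^{\sigma+j}\) with norm \(O_\nu(t^{-j/4})\). For \(\sigma\geq s\), the map \(u\mapsto F(U)\) is Lipschitz from bounded subsets of \(H^\sigma\) to \(H^{\sigma-2}\). The contraction principle, with \(j=2\), thus gives a solution that continues as long as its \(H^s\) norm stays bounded. Duhamel's formula with \(j=3\) gains one derivative at a time, so this solution is \(C^1\) in time with values in \(H^\infty\).

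\begin{propn}\label{propn:reg}
Let \(F\) be admissible of type \(d\), let \(R\geq1\), and suppose \(\|u_0\|_{H^s}\leq R\). Then the solution of \eqref{eq:reg} exists on \([0,e^{-CR^d}]\) and satisfies \(\|u(t)\|_{H^s}\leq e^{CR^d}\) there, with \(C\) independent of \(\nu\).
\end{propn}

\begin{proof}
Suppose that \eqref{eq:boot} holds on \([0,t]\), with \(N\) to be chosen. The linear part of \eqref{eq:reg} does not increase Sobolev norms, so
\begin{equation}\label{est:low}
\frac d{dt}\|u\|_{H^3}^2\leq2\|u\|_{H^4}\|F(U)\|_{H^2}\leq N^C.
\end{equation}
By Corollary \ref{cor:diff}, the function \(w=D^{s-3}u_{xxx}\) solves
\[
Lw=Aw_{xx}+Bw_x+f-\nu\partial_x^4w,\qquad\|f\|_{L^2}\leq N^C.
\]
Take \(G\) from Proposition \ref{propn:lin} and let \(X=\|w_{xx}\|_{L^2}\). We have
\[
\|w\|_{L^2}\leq N,\qquad\|w_x\|_{L^2}\leq(NX)^{1/2},\qquad\|Lu\|_{H^{s-2}}\leq N^C+C\nu X.
\]
By \eqref{est:G},
\begin{align*}
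-\langle Gw,\partial_x^4w\rangle&=-\langle Gw_{xx}+2G_xw_x+G_{xx}w,w_{xx}\rangle\\
&\leq-N^{-C}X^2+N^C(X^{3/2}+X).
\end{align*}
Hence \eqref{est:energy} and Young's inequality give
\begin{equation}\label{est:high}
\frac d{dt}\langle Gw,w\rangle\leq N^C+\nu\bigl(N^C(X^{3/2}+X)-N^{-C}X^2\bigr)\leq N^{C_1},
\end{equation}
where we take \(C_1\) at least as large as the constant in \eqref{est:low}.

Now let \(t\leq N^{-C_1}\). Integrate \eqref{est:low} and \eqref{est:high}, and use the first part of \eqref{est:G} together with \(\|u\|_{H^s}\lesssim\|u\|_{L^2}+\|w\|_{L^2}\). The result is
\[
\|u(t)\|_{H^3}\leq\sqrt2R,\qquad\|u(t)\|_{H^s}\leq e^{C_2R^d},
\]
where \(C_1\) and \(C_2\geq1\) do not depend on \(N\). For \(N=2e^{C_2R^d}\) these bounds strictly improve \eqref{eq:boot}. By continuity, the solution exists and satisfies them on all of \([0,N^{-C_1}]\).
\end{proof}

\section{Proof of Theorem \ref{thrm:main}}\label{sect:pf}

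Let \(F\) be any admissible nonlinearity of type \(d\); this also covers Remark \ref{rk:systems}. By a \emph{bounded solution} on \([0,T]\) we mean a distributional solution \(u\in C([0,T],L^2)\) of \eqref{eq:pde} with \(\sup_t\|u(t)\|_{H^s}<\infty\). Such a solution lies in \(C([0,T],H^3)\) by interpolation, and in \(C^1([0,T],L^2)\) by the equation.

\subsection{Existence of a solution}

\begin{propn}\label{propn:exist}
If \(R\geq1\) and \(\|u_0\|_{H^s}\leq R\), then there is a bounded solution on \([0,T]\), \(T=e^{-CR^d}\), with \(\sup_t\|u(t)\|_{H^s}\leq e^{CR^d}\).
\end{propn}

\begin{proof}
Let \(u^\nu\) solve \eqref{eq:reg} with data \(\rho_\nu*u_0\). By Proposition \ref{propn:reg}, we have \(\|u^\nu(t)\|_{H^s}\leq e^{CR^d}\) on \([0,T]\). By the equation, \(\partial_tu^\nu\) is bounded in \(L^2\) uniformly in \(t\) and \(\nu\). The Rellich and Arzel\`a-Ascoli theorems give a sequence \(\nu\to0\) along which \(u^\nu\) converges in \(C([0,T],H^3_{\mathrm{loc}})\). The nonlinear terms then converge locally uniformly, so the limit solves \eqref{eq:pde}. By weak lower semicontinuity it obeys the same \(H^s\) bound and is Lipschitz in time with values in \(L^2\).
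\end{proof}

\subsection{Uniqueness and Lipschitz dependence}

\begin{propn}\label{propn:unique}
Two bounded solutions with the same data coincide.
\end{propn}

\begin{proof}
Let \(u,v\) be the solutions; constants in this proof may depend on them. Put \(V=(v,v_x,v_{xx})\). The difference \(w=v-u\) solves
\[
Lw=A_2w_{xx}+A_1w_x+A_0w,\qquad A_j=\int_0^1\frac{\partial F}{\partial(\partial_x^ju)}\bigl((1-\theta)U+\theta V\bigr)\,d\theta.
\]
Each \(A_j\) is a polynomial in \((U,V)\) without constant term, and \(A_2\) has the form \eqref{eq:split} with respect to the \(\R^{2n}\)-valued function \((u,v)\).

Let \(A_j^\delta\) be the same polynomials evaluated on \(\rho_\delta*(u,v)\). By \eqref{est:sob}, \(A_j^\delta\to A_j\) uniformly on \([0,T]\times\R\) as \(\delta\to0\). Hence
\[
Lw=A_2^\delta w_{xx}+A_1^\delta w_x+f^\delta,\qquad\|f^\delta\|_{L^2}\lesssim\|w\|_{L^2}+o(1),
\]
uniformly in \(t\). The \(H^s\) norm of \(\rho_\delta*(u,v)\) and the \(H^{s-2}\) norm of \(L(\rho_\delta*(u,v))=\rho_\delta*(F(U),F(V))\) are bounded independently of \(\delta\). So Proposition \ref{propn:lin} provides weights \(G^\delta\), uniformly comparable to \(I\), with
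\[
\frac d{dt}\langle G^\delta w,w\rangle\lesssim\langle G^\delta w,w\rangle+o(1).
\]
Since \(w(0)=0\), Gronwall's inequality gives \(\|w(t)\|_{L^2}=o(1)\). Thus \(w=0\).
\end{proof}

\begin{propn}\label{propn:lip}
For each \(N>0\) there is \(\Lambda=\Lambda(N,s,F)\geq1\) with the following property. If \(u,v\) are bounded solutions on \([0,T]\), \(T\leq1\), whose \(H^s\) norms never exceed \(N\), then
\begin{equation}\label{est:lip}
\sup_{0\leq t\leq T}\|v(t)-u(t)\|_{H^s}\leq\Lambda\|v(0)-u(0)\|_{H^s}.
\end{equation}
\end{propn}

\begin{proof}
Let \(\eps=\|v(0)-u(0)\|_{H^s}\leq2N\). By uniqueness we may assume \(\eps>0\). Write \(F[p]=F(p,p_x,p_{xx})\), and consider the \(\R^{2n}\)-valued system
\begin{equation}\label{eq:double}
\left\{\begin{array}{ll}
Lp=F[p],&p(0)=u(0),\vspace{0.15cm}\\
Lq=\eps^{-1}\bigl(F[p+\eps q]-F[p]\bigr),\quad&q(0)=\eps^{-1}\bigl(v(0)-u(0)\bigr).
\end{array}\right.
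\end{equation}
Each term in the second nonlinearity comes from a term of \(F[p]\) by changing \(p\) to \(q\) in \(k\geq1\) of its factors and multiplying by \(\eps^{k-1}\). This preserves the degree and the number of derivatives on each factor. So \eqref{eq:double} is admissible, its degree is that of \(F\), and its coefficients are bounded in terms of \(F\) and \(N\). Its data have \(H^s\) norm at most \(N+1\).

Proposition \ref{propn:exist} therefore gives a bounded solution \((p,q)\) on an interval \([0,\tau]\), with \(\|q(t)\|_{H^s}\leq\Lambda_0\), where \(\tau>0\) and \(\Lambda_0\geq1\) depend only on \(N\), \(s\) and \(F\). Now \(p\) and \(p+\eps q\) are bounded solutions of the original equation, with data \(u(0)\) and \(v(0)\). By uniqueness they equal \(u\) and \(v\). Hence
\[
\|v(t)-u(t)\|_{H^s}=\eps\|q(t)\|_{H^s}\leq\Lambda_0\eps,\qquad0\leq t\leq\min\{\tau,T\}.
\]
Restarting at the times \(\tau,2\tau,\dots\) proves \eqref{est:lip} with \(\Lambda=\Lambda_0^{\lceil1/\tau\rceil}\).
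\end{proof}

\subsection{Continuity in time}

Let \(u\) be a bounded solution on \([0,T]\), \(T\leq1\). Its spatial translates are solutions with the same bound, so \eqref{est:lip} gives
\[
\sup_t\|\rho_\delta*u(t)-u(t)\|_{H^s}\leq\Lambda\sup_{|y|\leq\delta}\|u_0(\cdot+y)-u_0\|_{H^s}.
\]
The right side tends to zero with \(\delta\). Each \(\rho_\delta*u\) belongs to \(C([0,T],H^s)\), and hence so does \(u\). With Propositions \ref{propn:exist}--\ref{propn:lip}, this proves Theorem \ref{thrm:main} for \(R\geq1\).

\subsection{Small data}

Let \(e^{-C}\) and \(e^C\) be the time and the bound given by Proposition \ref{propn:exist} for \(R=1\), and take \(\Lambda\) from Proposition \ref{propn:lip} with \(N=e^C\). If \(\Lambda^{-1}\leq R\leq1\), then \(e^{-C}\geq e^{-C\Lambda^dR^d}\), so it suffices to enlarge the constant in the theorem.

Suppose \(R<\Lambda^{-1}\), and let \(u\) be a solution on \([0,t]\), \(t\leq1\), that is bounded by \(e^C\). Comparing it with the zero solution in \eqref{est:lip} gives \(\|u(t)\|_{H^s}\leq1\). It can thus be continued for a further time \(e^{-C}\) with the same bound. After finitely many steps we obtain a solution on \([0,1]\), to which the results above apply. This completes the proof. \qed

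\section{Proof of Theorem \ref{thrm:sharp}}\label{sect:sharp}

The nonlinearity \eqref{eq:Fd} is chosen so that a substitution of Cole-Hopf type linearises the equation. Let
\[
h(y)=\int_0^ye^{-\sigma^d}\,d\sigma.
\]
By \eqref{eq:chain}, \(L(h(u))=h'(u)(Lu-F)\). So a real solution \(u\in C([0,T],H^s)\) satisfies
\begin{equation}\label{est:ceiling}
e^{-t\partial_x^3}h(u_0)=h(u(t))<h(+\infty)\qquad\text{on }[0,T]\times\R.
\end{equation}
For \(R\geq1\) we have
\begin{equation}\label{est:gap}
h(+\infty)-h(R)\leq\int_R^\infty d\,\sigma^{d-1}e^{-\sigma^d}\,d\sigma=e^{-R^d}.
\end{equation}
We will violate \eqref{est:ceiling} by sending a small wave packet into a region where \(u_0=R\).

Fix an integer \(k\geq s\) and a function \(\chi\in C_c^\infty((-1,1))\) with \(\chi\geq0\) and \(\chi=1\) near \(0\). For large \(R\), put
\[
\lambda=e^{R^d/(2k)},\qquad v_1=h(R\chi),\qquad v_2=\lambda^{-k}\chi(x-3)\cos\bigl(\lambda(x-1)\bigr),
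\]
and take \(u_0=R\chi+h^{-1}(v_2)\). The function \(h^{-1}\) is smooth near \(0\) and vanishes at \(0\), while \(\|v_2\|_{C^k}\lesssim1\) and \(\|v_2\|_{L^\infty}\to0\) as \(R\to\infty\). Hence \(u_0\in C_c^\infty\), \(\|h^{-1}(v_2)\|_{H^k}\lesssim1\) and \(\|u_0\|_{H^s}\sim R\). The two parts of \(u_0\) have disjoint supports, so \(h(u_0)=v_1+v_2\).

We evaluate the Airy flow of each part at \(x=0\) and \(t_0=\lambda^{-2}\). Since \(v_1\) is constant near \(0\), all time derivatives of \((e^{-t\partial_x^3}v_1)(0)\) vanish at \(t=0\). The \(k\)th one is \(O(\|v_1\|_{H^{3k+1}})=O(R^{3k+1})\) for all \(t\), because \(h\) and its derivatives are bounded on \([0,\infty)\). Taylor's formula gives
\[
(e^{-t_0\partial_x^3}v_1)(0)=h(R)+O(\lambda^{-2k}R^{3k+1})=h(R)+o(\lambda^{-k}).
\]
For the packet, note that \(t_0(\lambda+\eta)^3-\lambda-3\eta=3\lambda^{-1}\eta^2+\lambda^{-2}\eta^3\). By Fourier inversion and dominated convergence,
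\[
(e^{-t_0\partial_x^3}v_2)(0)=\frac{\lambda^{-k}}{2\pi}\re\int\hat\chi(\eta)e^{i(3\lambda^{-1}\eta^2+\lambda^{-2}\eta^3)}\,d\eta=\lambda^{-k}(1+o(1)).
\]
For large \(R\) the sum of these two values exceeds \(h(R)+\lambda^{-2k}\), which is at least \(h(+\infty)\) by \eqref{est:gap}. By \eqref{est:ceiling}, no solution exists on \([0,t_0]\). Finally, \(t_0=e^{-R^d/k}\leq\exp(-c\|u_0\|_{H^s}^d)\) for some \(c>0\) independent of \(R\). \qed

\end{document}
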